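\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}\newcommand{\N}{{\mathbb N}}\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Rr}{{\mathcal R}}\newcommand{\D}{{\mathcal D}}
\newcommand{\Ee}{{\mathcal E}}\newcommand{\Ff}{{\mathfrak F}}
\newcommand{\gtp}{{\mathfrak p}}\newcommand{\gtq}{{\mathfrak q}}\newcommand{\gtm}{{\mathfrak m}}
\newcommand{\dist}{\operatorname{dist}}\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cl}{\operatorname{Cl}}\newcommand{\cb}{\operatorname{cb}}
\newcommand{\Kdim}{\operatorname{Kdim}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[Krull dimension of rings of definable functions]{On the Krull dimension\\ of rings of continuous definable functions}
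\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernando and Gamboa proved that the rings of continuous and of bounded continuous semialgebraic functions on a semialgebraic set $M$ have Krull dimension $\dim M$. We determine the exact range of this theorem among all expansions of the real field and, more generally, all definably complete expansions of ordered fields. If closed discrete definable subsets of the line are bounded and continuous definable functions on the line have polynomial growth, both rings have dimension $\dim\cl(M)$ for every definable set $M$, and the local formula holds too. Otherwise the dimension is infinite for the unit interval and, over $\R$, for every uncountable set. We also find all the Krull dimensions that a given compact subset of $\R^n$ can carry, up to homeomorphism. For a set of finite Cantor--Bendixson rank $r\geq1$ they are $r$ and all values from $2r$ to $\infty$. In the polynomially bounded d-minimal structures where the theorem fails, it has a transfinite substitute: for locally closed $M$ the Krull dimension is $\omega\cdot\dim M$ plus an integer.
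\end{abstract}

\maketitle

\section*{Introduction}

Let $\Rr$ be a first-order expansion of an ordered field $R$. \emph{Definable} means definable in $\Rr$ with parameters. We assume that $\Rr$ is \emph{definably complete}, that is, each non-empty bounded definable subset of $R$ has a supremum. This holds for every expansion of the real field, and for the semialgebraic sets over every real closed field. Given a non-empty definable set $M\subset R^n$, let $\D(M)$ be the ring of continuous definable functions $M\to R$, and $\D^*(M)$ the subring of those bounded in absolute value by an element of $R$. The symbol $\D^\diamond(M)$ stands for either ring, $\gtm_p^\diamond$ for its maximal ideal at $p\in M$, and $Z(f)$ for the zero set of $f$.

In the semialgebraic case, the equality $\dim\D(M)=\dim M$ is due to Carral and Coste \cite{cc} for locally closed $M$ and to Gamboa and Ruiz \cite{gr} in general. Fernando and Gamboa \cite{fg} gave an elementary proof, and added the equalities $\dim\D^*(M)=\dim M$ and $\hgt(\gtm_p^\diamond)=\dim_pM$. Differentiable semialgebraic functions are treated in \cite{bfg}. For locally closed sets in polynomially bounded o-minimal structures, the spectrum of $\D(M)$ is the o-minimal spectrum of $M$, and this description fails in the presence of the exponential function; see Tressl \cite{t} and Baro, Fernando and Palac\'in \cite{bfp}. At the other extreme, if all subsets of all $\R^n$ are definable, $\D([0,1])$ consists of all continuous functions and has infinite dimension \cite{gj}.

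We deal with all the structures in between. The answer depends on two conditions in one variable:
\begin{itemize}
\item[(O)] Every closed and discrete definable subset of $R$ is bounded.
\item[(P)] For every continuous definable $f:R\to R$ there is $N\in\N$ such that $|f(t)|\leq t^N$ for all large $t$.
\end{itemize}
The \emph{dimension} $\dim X$ of a definable set is the largest $d$ such that some coordinate projection of $X$ to $R^d$ has interior, and $\dim_pX$ is the least dimension of a definable neighbourhood of $p$ in $X$. We write $X'$ for the set of non-isolated points of $X$ and $X^{(k)}$ for the iterates of this operation. The Cantor--Bendixson ranks
$$
\cb(X):=\sup\{k\in\N:\ X^{(k)}\neq\varnothing\},\qquad\cb_p(X):=\sup\{k\in\N:\ p\in X^{(k)}\}
$$
take values in $\N\cup\{\infty\}$, as do Krull dimensions and heights.

\begin{mthm}[Dimension]\label{dimension}
The following assertions are equivalent.
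\begin{itemize}
\item[(i)] $\Rr$ satisfies {\rm(O)} and {\rm(P)}.
\item[(ii)] $\dim\D(M)=\dim\D^*(M)=\dim\cl(M)$ for every non-empty definable set $M$.
\item[(iii)] $\D([0,1])$ has finite Krull dimension.
\item[(iv)] $\D([0,1])$ has no infinite strictly descending chain of prime ideals.
\end{itemize}
If $R=\R$ and they fail, then $\dim\D(M)=\dim\D^*(M)=\infty$ for every uncountable definable set $M$.
\end{mthm}

\begin{mthm}[Local dimension]\label{local}
Let $p$ be a non-isolated point of a definable set $M$, and let $X:=\cl(M)$.
\begin{itemize}
\item[(i)] If {\rm(O)} and {\rm(P)} hold, then $\hgt(\gtm_p^\diamond)=\dim_pX$.
\item[(ii)] If {\rm(O)} holds and {\rm(P)} fails, then $\hgt(\gtm_p^\diamond)=\infty$.
\item[(iii)] If {\rm(O)} fails and {\rm(P)} holds, then $\hgt(\gtm_p^\diamond)\geq\cb_p(X)$. For locally closed $M$ this is an equality, and $\dim\D(M)=\cb(M)$.
\item[(iv)] If both fail, then $\hgt(\gtm_p^\diamond)\geq2\cb_p(X)$.
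\end{itemize}
\end{mthm}

Semialgebraic geometry satisfies (O) and (P), so these theorems contain the dimension and height formulas of \cite{fg}. The next result shows that the factor $2$ in (iv) is optimal, and that no topological formula exists in that case. For a compact set $K\subset\R^n$, let $\Delta(K)$ be the set of all values $\dim\D(X)$, where $\Rr$ runs over the expansions of the real field and $X$ over the sets definable in $\Rr$ that are homeomorphic to $K$.

\begin{mthm}[Possible dimensions]\label{values}
Let $K\subset\R^n$ be compact and infinite. Then
$$
\Delta(K)=\begin{cases}
\{d,\infty\}&\text{if $K$ is homeomorphic to a $d$-polyhedron,}\\
\{r\}\cup\{2r,2r+1,\ldots,\infty\}&\text{if $r:=\cb(K)$ is finite,}\\
\{\infty\}&\text{otherwise.}
\end{cases}
$$
\end{mthm}

An infinite Krull dimension may still determine $\dim M$. The primes of $\D(M)$ strictly containing a given prime form a chain. If all these chains are well ordered by reverse inclusion, the supremum of their order types is the \emph{ordinal Krull dimension} $\Kdim\D(M)$. An expansion of the real field is \emph{d-minimal} if, in every elementarily equivalent structure, each definable subset of the line is the union of an open set and finitely many discrete sets.

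\begin{mthm}[Transfinite dimension]\label{ordinal}
Let $\Rr$ be a d-minimal expansion of the real field that satisfies {\rm(P)} but not {\rm(O)}. For every non-empty locally closed definable set $M$ we have $\Kdim\D(M)=\omega\cdot\dim M+r$ for some $r\in\N$. If $M$ is semialgebraic, then $r=0$.
\end{mthm}

The integer $r$ is described geometrically in the proof. The theorem applies, for instance, to the real field with a predicate for $\{2^{2^n}:n\in\N\}$.

Our upper bounds under (P) follow the plan of \cite{fg}: close up a graph, use \L ojasiewicz's inequality, and watch the dimension of zero sets drop. The flags of closed sets that we use underlie Pillay's dimension rank \cite{p}. That rank has been studied by Fujita \cite{fu} in locally o-minimal structures, where it equals the dimension, and by Fornasiero \cite{f2} in d-minimal ones.

Section \ref{s1} translates chains of prime ideals into systems of inequalities, and Section \ref{s2} compares them with flags. Theorems \ref{dimension}, \ref{local} and \ref{ordinal} are proved in Section \ref{s3}. Section \ref{s4} constructs the structures needed for Theorem \ref{values}.

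\section{Scales of functions}\label{s1}

We use the maximum norm, denote open balls by $B(p,\veps)$, and put $a^+:=\max\{a,0\}$. A definable set is called \emph{compact} if it is closed and bounded. Continuous definable functions have the intermediate value property on intervals and attain their extrema on non-empty compact sets \cite{m}. Each definable set $Y$ closed in $M$ is the zero set of $d_Y:=\min\{1,\dist(\cdot,Y)\}\in\D^*(M)$, where $\dist(\cdot,\varnothing)=+\infty$.

\subsection{Properties of prime ideals}\label{basic}
Three standard facts will be used.

(a) \emph{Prime ideals of $\D^\diamond(M)$ are convex: if $|g|\leq|f|$ and $f\in\gtp$, then $g\in\gtp$.} Indeed, $g^2/f$, extended by $0$ on $Z(f)$, belongs to $\D^\diamond(M)$, so $g^2\in\gtp$.

(b) \emph{Two primes $\gtq_1,\gtq_2$ containing a prime $\gtp$ are comparable.} Otherwise take non-negative $f\in\gtq_1\setminus\gtq_2$ and $g\in\gtq_2\setminus\gtq_1$. As $(f-g)^+(g-f)^+=0$, we may assume $(f-g)^+\in\gtp$. Then $f\leq g+(f-g)^+\in\gtq_2$, against (a).

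(c) \emph{We have $\dim\D(M)\leq\dim\D^*(M)$, and the primes contained in $\gtm_p$ correspond bijectively, preserving inclusions, to those contained in $\gtm_p^*$.} This is because $\D(M)$ is the localization of $\D^*(M)$ at the functions without zeros: $f$ is the quotient of $f/(1+|f|)$ by $1/(1+|f|)$.

\subsection{Scales}
Let $\kappa$ be an ordinal. A family $(f_i)_{i<\kappa}$ of non-negative functions in $\D^*(M)$ is a \emph{scale of length $\kappa$} if every finite system of conditions
$$
0<f_i(x)<\veps,\qquad f_j(x)<f_i(x)^N\qquad(i<j,\ \ 0<\veps\in R,\ \ 1\leq N\in\N)
$$
has a solution $x\in M$. It is a \emph{scale at $p\in M$} if there are solutions arbitrarily close to $p$. For finite length $k$ it suffices to consider, for $\veps<1$, the systems
\begin{equation}\label{system}
0<f_0<\veps,\qquad0<f_i<f_{i-1}^N\quad(1\leq i<k).
\end{equation}
The conditions are open, so a scale at $p\in M$ on $\cl(M)$ restricts to a scale at $p$ on $M$. The next lemma is an ordered variant of the elementwise description of Krull dimension in \cite{cl}.

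\begin{lem}\label{scale}
{\rm(i)} A scale of length $\kappa$ yields a strictly descending chain $(\gtp_i)_{i\leq\kappa}$ of primes of $\D^*(M)$. For a scale at $p$ we can take $\gtp_0=\gtm_p^*$.

{\rm(ii)} A finite chain $\gtp_0\supsetneq\cdots\supsetneq\gtp_k$ of primes of $\D^*(M)$ yields a scale of length $k$, which is a scale at $p$ if $\gtp_0=\gtm_p^*$.
\end{lem}
\begin{proof}
(i) Take an ultrafilter on the set $M$ containing the solution sets of all the conditions and, in the local case, the neighbourhoods of $p$. Inequalities are understood to hold on a member of this ultrafilter. Let $T_i$ consist of the positive constants and the functions $f_j^N$ with $j<i$ and $N\geq1$. Put
$$
\gtp_i:=\{g\in\D^*(M):\ |g|\leq u\text{ for each }u\in T_i\}.
$$
Given $u\in T_i$ and a constant $c>0$, some $v\in T_i$ satisfies $cv\leq u$. Hence $\gtp_i$ is an ideal, and clearly $1\notin\gtp_i$. If $|g|>u$ and $|h|>v$ with $u,v\in T_i$ and, say, $u\leq v$, then $|gh|>u^2\in T_i$. So $\gtp_i$ is prime. Moreover $f_i\in\gtp_i\setminus\gtp_{i+1}$. In the local case $\gtp_0=\gtm_p^*$ by continuity.

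(ii) Pick non-negative $f_i\in\gtp_i\setminus\gtp_{i+1}$ for $i<k$. Put $u_0:=(\veps-f_0)^+$ and $u_i:=(f_{i-1}^N-f_i)^+$ for $i\geq1$. Since $\veps\leq u_0+f_0$ and $f_{i-1}^N\leq u_i+f_i$, convexity gives $u_i\notin\gtp_i$. Thus $\prod_{i<k}f_iu_i\notin\gtp_k$. This product is therefore non-zero at some point, which solves \eqref{system}. If $\gtp_0=\gtm_p^*$, include the further factor $(\veps-\|x-p\|)^+\notin\gtp_0$.
\end{proof}

\subsection{Gauges}
A \emph{gauge} is a continuous, strictly increasing definable function $\theta:[0,+\infty)\to[0,+\infty)$ with $\theta(0)=0$.

\begin{lem}\label{gauge}
{\rm(i)} Every non-decreasing definable $\mu:(0,+\infty)\to(0,+\infty)$ is bounded below by a gauge.

{\rm(ii)} If {\rm(P)} holds, then for each gauge $\theta$ and each $b>0$ there are $c>0$ and $N\geq1$ such that $t^N\leq c\,\theta(t)$ on $[0,b]$.

{\rm(iii)} If {\rm(P)} fails, there is a gauge $\theta$ such that, for each $N$, the inequality $\theta(t)<t^N$ has arbitrarily small solutions $t>0$.
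\end{lem}
\begin{proof}
(i) The function $\varphi(t):=\inf_{s>0}(\mu(s)+(t-s)^+)$ is non-decreasing and $1$-Lipschitz, and $\min\{\mu(t/2),t/2\}\leq\varphi(t)\leq\mu(t)$ for $t>0$. Take $\theta(t):=t\varphi(t)/(1+t)$.

(ii) Applying (P) to $1/\theta(1/\max\{t,1\})$, we get $t^N\leq\theta(t)$ on some interval $[0,t_0]$. Beyond it, $\theta\geq\theta(t_0)>0$.

(iii) If $f$ violates (P), apply (i) to $\mu(t):=1/(1+\max_{[0,1/t]}|f|)$.
\end{proof}

\begin{example}\label{flat}
Suppose that a gauge $\theta$ satisfies, for each $N$, the inequality $\theta(t)<t^N$ for \emph{all} small $t>0$. If $p$ is not isolated in $M$, the functions $f_0:=d_{\{p\}}$ and $f_{i+1}:=\theta\circ f_i$ form a scale of length $\omega$ at $p$. Indeed, each condition holds on a punctured neighbourhood of $p$.
\end{example}

\section{Flags of closed sets}\label{s2}

A \emph{flag of length $k$} in $M$ is a sequence $Y_0\subset\cdots\subset Y_k$ of non-empty definable closed subsets of $M$ such that $Y_i\subset\cl(Y_{i+1}\setminus Y_i)$ for $i<k$. It goes \emph{through $p$} if $p\in Y_0$. Note that $Y_i\subset Y_{i+1}'$, so $Y_0\subset M^{(k)}$.

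\begin{lem}\label{double}
If $X:=\cl(M)$ has a flag of length $k$ through $p\in M$, then $\hgt(\gtm_p^\diamond)\geq k$. If in addition {\rm(P)} fails, then $\hgt(\gtm_p^\diamond)\geq2k$.
\end{lem}
\begin{proof}
We may assume $k\geq1$, and it is enough to find scales at $p$ on $X$. Replacing $Y_i$ by $\cl(Y_i\cap B(p,1))$, we may assume that the $Y_i$ are compact. Write $d_i:=d_{Y_i}$.

The functions $d_0,\ldots,d_{k-1}$ form a scale at $p$. To solve \eqref{system}, start at $y_0:=p$ and choose successively $y_{i+1}\in Y_{i+1}\setminus Y_i$ close to $y_i$. The conditions already achieved on $d_0,\ldots,d_{i-1}$ persist because they are open, while $d_i(y_{i+1})$ is positive and as small as we wish.

Now suppose that (P) fails, and let $\theta$ be as in Lemma \ref{gauge}(iii). For $t>0$ define
$$
\mu(t):=\min_{i<k}\ \min_{y\in Y_i}\ \max_{x\in Y_{i+1}}\ \min\{d_i(x),\,t-\|x-y\|\}.
$$
The maximum is a positive $1$-Lipschitz function of $y$, so $\mu$ is positive. It is also non-decreasing, so there is a gauge $\delta\leq\mu$. Thus for all $i<k$, $y\in Y_i$ and $t>0$,
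\begin{equation}\label{near}
\text{some $x\in Y_{i+1}\cap B(y,t)$ satisfies }\ \delta(t)\leq d_i(x)<t.
\end{equation}
The function $\eta(t):=\delta^{-1}(\min\{t,\delta(1)\})$ is continuous and non-decreasing. We claim that
$$
f_{2i}:=\eta\circ d_i,\qquad f_{2i+1}:=\theta\circ d_i\qquad(i<k)
$$
form a scale at $p$. Fix $\veps$ and $N$. Let $V_i$ be the open subset of $X\cap B(p,\veps)$ given by those conditions in \eqref{system} that involve only $f_0,\ldots,f_{2i-1}$. We show by induction that $V_i$ meets $Y_i$ for $i\leq k$, starting with $p\in V_0\cap Y_0$.

Let $y\in V_i\cap Y_i$ with $i<k$. Since $f_{2i}(y)=0$, the upper bound required of $f_{2i}$ holds on a neighbourhood $W\subset V_i$ of $y$. Choose $0<t<1$ with $X\cap B(y,t)\subset W$ and $\theta(t)<t^N$, and take $x$ as in \eqref{near}. Then $f_{2i}(x)\geq t$ and
$$
0<f_{2i+1}(x)<\theta(t)<t^N\leq f_{2i}(x)^N.
$$
Hence $x\in V_{i+1}\cap Y_{i+1}$.
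\end{proof}

\begin{lem}\label{loj}
Assume that {\rm(P)} holds and $M$ is locally closed. Let $\gtp_0\supsetneq\cdots\supsetneq\gtp_k$ be primes of $\D(M)$, and let $Y$ be the zero set of an element of $\gtp_k$. Then there is a flag $Y_0\subset\cdots\subset Y_k=Y$ in $M$ such that each $Y_i$ is the zero set of an element of $\gtp_i$.
\end{lem}
\begin{proof}
We first check that each prime $\gtp$ is a $z$-ideal: \emph{if $f\in\gtp$ and $Z(f)\subset Z(g)$, then $g\in\gtp$.} Using the homeomorphism $x\mapsto x/(1+\|x\|)$ and multiplying by units, we may assume that $M$, $f$ and $g$ are bounded. Let $X:=\cl(M)$, and let $u\in\D(X)$ have zero set $X\setminus M$. The functions $uf$ and $ug$ extend by zero to $F,G\in\D(X)$, and $Z(F)\subset Z(G)$. By compactness, the non-decreasing function
$$
\mu(t):=\min\big(\{1\}\cup\{|F(x)|:\ x\in X,\ |G(x)|\geq t\}\big)
$$
is positive for $t>0$. Lemma \ref{gauge}(i),(ii) gives $|G|^N\leq c|F|$. By convexity $ug\in\gtp$, and $u$ is a unit of $\D(M)$, so $g\in\gtp$.

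Suppose that $Y_{i+1}$ has been constructed. Pick $f\in\gtp_i\setminus\gtp_{i+1}$, and $w\in\D(M)$ with $Z(w)=M\cap\cl(Y_{i+1}\setminus Z(f))$. As $wf$ vanishes on $Y_{i+1}$, it lies in $\gtp_{i+1}$, and so does $w$. Put $Y_i:=Z(w^2+f^2)$. This set is non-empty because $w^2+f^2\in\gtp_i$ is not a unit. It lies in the closure of $Y_{i+1}\setminus Z(f)\subset Y_{i+1}\setminus Y_i$.
\end{proof}

A single unbounded closed discrete set produces long flags in every closed set where the topology allows them.

\begin{lem}\label{sequences}
Assume that {\rm(O)} fails. Let $Z\subset R^n$ and $\varnothing\neq Y\subset Z'$ be closed definable sets with $\cb(Y)<\infty$. Then there is a closed definable set $\widetilde Y\subset Z$ such that $\widetilde Y'=Y\subset\cl(\widetilde Y\setminus Y)$.
\end{lem}
\begin{proof}
Fix an unbounded closed discrete definable set $D\subset[1,+\infty)$. The set $I$ of isolated points of $Y$ is dense in $Y$, because an open subset of $Y$ that misses $I$ lies in every $Y^{(k)}$. For $y\in I$ and $s\in D$ put
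$$
\rho(y):=\tfrac14d_{Y\setminus\{y\}}(y),\qquad r(y,s):=\max\{\|z-y\|:\ z\in Z,\ \|z-y\|\leq\rho(y)/s\}.
$$
As $y\in Z'$, we have $r(y,s)>0$. Let $z(y,s)$ be the lexicographically least point of $Z$ at distance $r(y,s)$ from $y$. Define
$$
A_y:=\{z(y,s):\ s\in D\},\qquad\widetilde Y:=Y\cup\bigcup_{y\in I}A_y.
$$
These sets are definable, and $A_y\cap Y=\varnothing$.

The function $r(y,\cdot)$ is non-increasing and tends to $0$. Let $c>0$. All subsets of $D$ are closed, so $\{s:r(y,s)<c\}$ has a minimum, and $\{s:r(y,s)>c\}$ is empty or has a maximum. Hence the values of $r(y,\cdot)$ do not accumulate at $c$. Distinct points of $A_y$ are at distinct distances from $y$, so $y$ is the unique accumulation point of $A_y$. In particular $Y=\cl(I)\subset\cl(\widetilde Y\setminus Y)$.

It remains to see that $\widetilde Y$ does not accumulate at a point $x\notin Y$. Put $\delta:=\dist(x,Y)$. Suppose that $B(x,\delta/4)$ meets $A_y$ and $A_w$, where $y\neq w$ and $\rho(y)\geq\rho(w)$. Then $\rho(y)>3\delta/4$ and
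$$
4\rho(y)\leq\|y-w\|\leq2\rho(y)+\delta/2<3\rho(y),
$$
which is absurd. So this ball meets at most one of the sets $A_y$, and that set does not accumulate at $x$.
\end{proof}

\begin{cor}\label{long}
Assume that {\rm(O)} fails.

{\rm(i)} If $X$ is closed and definable and $p\in X^{(k)}$, then $X$ has a flag of length $k$ through $p$.

{\rm(ii)} There is a scale of length $\omega$ at $0$ on $[0,1]$.
\end{cor}
\begin{proof}
(i) Start with $Y_0:=\{p\}$, and obtain $Y_{i+1}:=\widetilde{Y_i}$ from Lemma \ref{sequences} with $Z:=X^{(k-i-1)}$. At each step $\cb(Y_i)=i$.

(ii) For $X=[0,1]=X'$ and $p=0$ this construction continues indefinitely. The functions $d_{Y_i}$ form a scale at $0$, as in the first part of the proof of Lemma \ref{double}.
\end{proof}

\section{Krull dimension of rings of definable functions}\label{s3}

The \emph{open core} $\Rr^\circ$ is the reduct of $\Rr$ generated by its open definable sets. It is definably complete and defines the field operations and all closed definable sets. By Fornasiero's theorem \cite[Thm.~3.3]{f1}, which extends work of Miller and Speissegger \cite{msp}, condition (O) implies that $\Rr^\circ$ is \emph{locally o-minimal}. This means that near each point of $R$, each of its definable subsets of $R$ is a finite union of points and intervals. If $R=\R$, this makes $\Rr^\circ$ o-minimal. By \cite[Thm.~2.3, Prop.~2.8]{fkk}, under (O) the non-empty sets and the maps definable in $\Rr^\circ$ have the following properties.
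\begin{itemize}
\item[(D1)] $\dim(A_1\cup A_2)=\max\{\dim A_1,\dim A_2\}$ and $\dim f(A)\leq\dim A$.
\item[(D2)] $\dim(\cl(A)\setminus A)<\dim A$, where $\dim\varnothing=-\infty$. Hence $\dim\cl(A)=\dim A$.
\item[(D3)] $\dim_xA=\dim A$ for some $x\in A$.
\item[(D4)] Every function $(0,a)\to R$ is continuous on some interval $(0,\veps)$.
\end{itemize}
The set $M$ itself need not be definable in $\Rr^\circ$.

\begin{lem}\label{upper}
Under {\rm(O)} and {\rm(P)}, every finite scale on $M$ has length at most $\dim\cl(M)$.
\end{lem}
\begin{proof}
Let $f=(f_0,\ldots,f_{k-1})$ be a scale, and put
$$
h(x):=\frac{x}{1+\|x\|},\qquad\Gamma:=\{(h(x),f(x)):\ x\in M\},\qquad K:=\cl(\Gamma).
$$
The last $k$ coordinates form a scale on the compact set $K$. By Lemmas \ref{scale} and \ref{loj}, $K$ has a flag of length $k$. Applying (D2) to $Y_{i+1}\setminus Y_i$ gives $\dim Y_i<\dim Y_{i+1}$, so $k\leq\dim K$.

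Let $\pi:K\to R^n$ be the projection, and let $G$ be the set of points of $K$ that are alone in their fibre. Then $G$ is definable in $\Rr^\circ$ and $\pi|_G$ is injective. Since $f$ is continuous, $\Gamma\subset G$, so $G$ is dense in $K$. By (D1) and (D2),
$$
\dim K=\dim G=\dim\pi(G)\leq\dim\cl(h(\cl(M)))=\dim\cl(M).\qedhere
$$
\end{proof}

\begin{lem}\label{lower}
Under {\rm(O)}, a closed definable set $X$ has a scale of length $d:=\dim_pX$ at each $p\in X$.
\end{lem}
\begin{proof}
Assume $p=0$ and $d\geq1$. There are finitely many coordinate projections to $R^d$. So for one of them, say $\pi(x)=(x_1,\ldots,x_d)$, the interior $U_\veps$ of $\pi(X\cap B(0,\veps))$ is non-empty for all $\veps>0$. After changing the sign of $x_1$ if necessary, the set $T_\veps\subset(0,\veps)$ of positive first coordinates of points of $U_\veps$ is non-empty for all $\veps$. These sets increase with $\veps$. Thus each accumulates at $0$, and by local o-minimality contains all small $t>0$. Consequently $e(t):=\inf\{\veps:t\in T_\veps\}\geq t$ is defined for small $t>0$ and tends to $0$ with $t$.

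If $d=1$, the function $\min\{1,|x_1|\}$ is a scale at $0$. Let $d\geq2$. The set $\{y\in R^{d-1}:(t,y)\in U_{2e(t)}\}$ is non-empty, open and bounded. Let $c(t)=(c_2(t),\ldots,c_d(t))$ be the lexicographically least of its points farthest from its complement, and put $c(0):=0$. By (D4) and the bound $\|c(t)\|\leq2e(t)$, the map $c$ is continuous on some $[0,t_0]$. Extend it continuously to $R$ by constants on either side of this interval. For small $t>0$ and all sufficiently small $s_2,\ldots,s_d>0$, the functions
$$
|x_1|,\quad|x_2-c_2(x_1)|,\quad\ldots,\quad|x_d-c_d(x_1)|
$$
take the values $t,s_2,\ldots,s_d$ at some point of $X\cap B(0,2e(t))$. Truncated at $1$, they form a scale at $0$.
\end{proof}

\subsection{Proof of the main results}
We use Lemma \ref{scale} and \ref{basic}(c) freely.

\begin{proof}[Proof of Theorem \ref{local}]
(i) Lemma \ref{lower} gives $\hgt(\gtm_p^\diamond)\geq\dim_pX$. Conversely, a finite scale at $p$ restricts to a scale on $M\cap B(p,\veps/2)$. By Lemma \ref{upper} its length is at most $\dim(X\cap B(p,\veps))$, for every $\veps>0$.

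(ii) Take $\theta$ as in Lemma \ref{gauge}(iii). Each open set $\{t>0:\theta(t)<t^N\}$ accumulates at $0$, so by local o-minimality it contains all small $t>0$. Example \ref{flat} applies.

(iii) and (iv). The lower bounds follow from Corollary \ref{long}(i) and Lemma \ref{double}. Suppose that (P) holds and $M$ is locally closed. By Lemma \ref{loj}, a chain $\gtp_0\supsetneq\cdots\supsetneq\gtp_k$ in $\D(M)$ gives a flag with $\varnothing\neq Y_0\subset M^{(k)}$, and $p\in Y_0$ if $\gtp_0=\gtm_p$. Hence $\hgt(\gtm_p)\leq\cb_p(M)=\cb_p(X)$ and $\dim\D(M)\leq\cb(M)$. The last inequality is an equality because $\cb(M)=\sup_{q\in M}\cb_q(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
Assume (i), and put $X:=\cl(M)$ and $d:=\dim X$. By Lemma \ref{upper}, $\dim\D(M)\leq\dim\D^*(M)\leq d$. The set $L:=\{x\in X:\dim_xX<d\}$ is definable in $\Rr^\circ$, and $\dim\cl(L)<d$ by (D3) and (D2). So there is $p\in M\setminus L$, and Lemma \ref{lower} gives $\hgt(\gtm_p)\geq d$. This proves (ii).

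The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear. If (i) fails, $[0,1]$ has a scale of length $\omega$, by Corollary \ref{long}(ii) or by the proof of Theorem \ref{local}(ii). So (iv) fails.

Finally, let $M\subset\R^n$ be uncountable. Each $M^{(k)}\setminus M^{(k+1)}$ is discrete, hence countable, so some $p\in M$ has $\cb_p(\cl(M))=\infty$. If (i) fails, Theorem \ref{local} gives $\hgt(\gtm_p^\diamond)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ordinal}]
In a d-minimal expansion of the real field, each definable set is a finite disjoint union of definable embedded $C^1$ submanifolds, each of pure dimension but not necessarily connected \cite{mth} (see also \cite{f2}). Its dimension is the largest of their dimensions. A definable subset of $\R^e$ without interior is therefore nowhere dense. Applying this to projections, we see that taking closures preserves dimension. Put $d:=\dim M$.

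\smallskip
\noindent{\bf Step 1.} \emph{Let $Y\subset M$ be definable of dimension $e$, and write it as a union of $m$ manifolds $S_1,\ldots,S_m$ as above. A flag $Y_0\subset\cdots\subset Y_k\subset Y$ with $\dim Y_0=e$ has $k<m$.}

The boundary of $Y_i\cap S_j$ in $S_j$ is nowhere dense in $S_j$. It thus contains no $e$-dimensional submanifold, and has dimension less than $e$. So does the closure $F$ of the union of all these boundaries. Pick $y_0\in Y_0\setminus F$, say $y_0\in S_{j_0}$. It has an open neighbourhood $U_0$ that misses $F$ and satisfies $S_{j_0}\cap U_0\subset Y_0$. Inductively pick $y_i\in U_{i-1}\cap(Y_i\setminus Y_{i-1})$, say $y_i\in S_{j_i}$, and an open neighbourhood $U_i\subset U_{i-1}$ of $y_i$ with $S_{j_i}\cap U_i\subset Y_i$. For $l<i$ we have $S_{j_l}\cap U_{i-1}\subset Y_{i-1}$, so $j_i\neq j_l$. Hence $k<m$.

In particular, \emph{the largest length $r$ of a flag in $M$ with $\dim Y_0=d$} is finite. If $M$ is semialgebraic, it is a manifold off a closed set of smaller dimension, so its nowhere dense definable subsets have dimension less than $d$. In that case $r=0$.

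\smallskip
\noindent{\bf Step 2.} \emph{Upper bound.} Following \cite{fg}, call $\min\{\dim Z(f):f\in\gtq\}$ the \emph{depth} of a prime $\gtq$. Fix a prime $\gtp$, and order the chain of primes strictly containing it by reverse inclusion. Depth is non-decreasing along this chain, and so cuts it into consecutive segments $C_0,\ldots,C_d$, possibly empty.

Let $\gtq\in C_e$, and let $Y$ be an $e$-dimensional zero set of an element of $\gtq$. By Lemma \ref{loj}, a chain of $k$ predecessors of $\gtq$ in $C_e$ gives a flag of length $k$ inside $Y$ with $\dim Y_0=e$. By Step 1, $\gtq$ has finitely many predecessors in $C_e$. So $C_e$ is well ordered of type at most $\omega$. If $C_d\neq\varnothing$, then $\gtp$ has depth $d$, and Lemma \ref{loj} applied to finite subchains of $C_d\cup\{\gtp\}$ shows $|C_d|\leq r$. Thus $\Kdim\D(M)\leq\omega\cdot d+r$.

\smallskip
\noindent{\bf Step 3.} \emph{Lower bound.} Take a flag of length $r$ with $\dim Y_0=d$. The set $Y_0$ contains a $d$-dimensional submanifold. After an affine change of coordinates, some $C\subset Y_0$ is therefore mapped homeomorphically onto $[0,1]^d$ by $(x_1,\ldots,x_d)$. Let $p\in C$ lie over $0$. Let $(g_i)_{i<\omega}$ be the scale of Corollary \ref{long}(ii), extended continuously to $\R$ by constants. Then
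$$
(g_i(x_1))_{i<\omega},\quad\ldots,\quad(g_i(x_d))_{i<\omega},\quad d_{Y_0},\ldots,d_{Y_{r-1}}
$$
is a scale at $p$. To solve finitely many conditions, choose $x_1,\ldots,x_d$ in turn, lift this point to $C$, and then move along the flag as in Lemma \ref{double}. Its length is $\omega\cdot d+r$, so $\Kdim\D(M)\geq\omega\cdot d+r$.
\end{proof}

\begin{remark}
(i) The closure is needed in Theorem \ref{dimension}. The real field with a predicate for the set $A$ of real algebraic numbers defines only semialgebraic open sets \cite{d2,msp}, so it satisfies (O) and (P). The set $A^n$ has dimension $0$, yet $\dim\D(A^n)=n$.

(ii) Definable completeness cannot be omitted. Let $m\geq2$, order $R:=\R((t))$ by $t>0$, and add a predicate for $F:=\R((t^m))$. The basis $1,t,\ldots,t^{m-1}$ identifies $R$ homeomorphically with $F^m$. The absolute values of the $m$ coordinates, truncated at $1$, form a scale at $0$. As Lemma \ref{scale} does not use completeness, $\dim\D(R)\geq m$. On the other hand, the positive elements of $R$ are the non-zero squares and their products with $t$, so all definable sets become definable in the henselian field $F$. There, definable maps do not raise the dimension of the Zariski closure \cite{d1}. Hence any $m+1$ elements of $\D(R)$ are algebraically dependent over $R$, and $\dim\D(R)=m$. This field $R$ is not real closed; we do not know whether there is a real closed example with $1<\dim\D(R)<\infty$.
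\end{remark}

\section{Countable compact sets}\label{s4}

Fix an integer $k\geq0$. Let $v_2$ be the $2$-adic valuation, and for $i\in\N$ put
$$
g_i:=1+v_2(\lfloor i/k\rfloor+1)\quad\text{if }k\geq1,\qquad g_i:=1\quad\text{if }k=0.
$$
For $k\geq1$ and each $m\geq1$ this sequence has two properties.
\begin{itemize}
\item[(G1)] The sequence $\min\{g_i,m\}$ is periodic with period $k2^m$.
\item[(G2)] At most $k$ of any $2^m$ consecutive terms exceed $m$.
\end{itemize}
The second holds because two multiples of $2^m$ at distance less than $2^m$ coincide. Put $n_0:=0$, $n_{i+1}:=n_i+g_i$, $e_n:=2^{2^n}$, and
$$
E:=\{e_n:n\in\N\},\quad Q:=\{e_{n_i}:i\in\N\},\quad\Rr_k:=(\R,+,\cdot,<,E,Q),\quad\Ee:=(E,<,Q).
$$
The sets $\widehat E:=\{0\}\cup\{1/e:e\in E\}$ and $\widehat Q:=\{0\}\cup\{1/e:e\in Q\}$ are convergent sequences together with their limit.

\begin{prop}\label{exact}
Let $a,b\in\N$ with $a+b\geq1$. In the structure $\Rr_k$,
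$$
\dim\D(\widehat Q^a\times\widehat E^b)=\begin{cases}a+b&\text{if }k=0,\\ a(k+1)+b(k+2)&\text{if }k\geq1.\end{cases}
$$
\end{prop}

We work in a $(2^{\aleph_0})^+$-saturated elementary extension ${}^*\Rr$ of $\Rr_k$, and write ${}^*E$, ${}^*Q$, ${}^*\Ee$ for the corresponding extensions. An element is \emph{infinite} if it exceeds all reals. Two infinite elements have the same \emph{level} if each is bounded by an integer power of the other. The successor of $e$ in ${}^*E$ is $e^2$. Hence each level meets ${}^*E$ in exactly one set $\{e^{2^j}:j\in\Z\}$, which we call its \emph{block}.

If $K\supset\R$ is a subfield, $K\langle x\rangle$ denotes the real closure of $K(x)$. We shall use that
\begin{equation}\label{level}
\text{at most one level meets $K\langle x\rangle$ but not $K$.}
\end{equation}
Indeed, suppose that $y,z$ lie in two different such levels. Then $|cy^iz^j|$ is infinite or infinitesimal for $0\neq c\in K$ and $(0,0)\neq(i,j)\in\Z^2$. So every non-zero polynomial in $y,z$ over $K$ has a dominant term. Thus $y,z$ are algebraically independent over $K$, which is impossible.

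The next lemma is a back-and-forth argument of the kind used for iteration sequences by Miller and Tyne \cite{mty}.

\begin{lem}\label{induced}
Let $\bar u$ be a finite tuple in ${}^*E$. If $c\in{}^*E$ is definable in ${}^*\Rr$ over $\R\cup\bar u$, then it is definable in ${}^*\Ee$ over $\bar u$.
\end{lem}
\begin{proof}
Call a real closed subfield $K\supset\R$ of cardinality $2^{\aleph_0}$ \emph{good} if it contains the block of each level that it meets. Let $\Ff$ be the set of $\R$-isomorphisms $\varphi:K\to L$ between good fields that map $K\cap{}^*E$ onto $L\cap{}^*E$ by an elementary map $\varphi_E$ of ${}^*\Ee$. It contains the identity of $\R$, and it is closed under inverses and under unions of countable chains. We extend $\varphi\in\Ff$ in two ways.

(a) Let $e\in{}^*E\setminus K$, and let $e'$ be any element such that $\varphi_E\cup\{(e,e')\}$ is elementary. One exists by saturation. The level of $e$ misses $K$ and that of $e'$ misses $L$. Their cuts over these fields are thus determined by their positions with respect to the blocks, and correspond under $\varphi$. So $\varphi$ extends to an isomorphism $K\langle e\rangle\to L\langle e'\rangle$ sending $e$ to $e'$. By \eqref{level} both fields are good, and their only new elements of ${}^*E$ are the iterated successors and predecessors of $e$ and $e'$, including $e$ and $e'$ themselves. Hence the extension lies in $\Ff$.

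(b) Let $x$ be arbitrary. Put $K_0:=K$. Obtain $K_{j+1}$ from $K_j$ by adding, through (a), the block of the level that meets $K_j\langle x\rangle$ but not $K_j$, if there is one. After passing to the union, we may assume that every level meeting $K\langle x\rangle$ meets $K$. If $x\notin K$, saturation provides $x'$ realizing the image of its cut, and so an isomorphism $K\langle x\rangle\to L\langle x'\rangle$. This preserves the relation of having the same level, so $L\langle x'\rangle$ has no new levels either. Both fields are therefore good and contain no new elements of ${}^*E$. The extension lies in $\Ff$.

Thus $\Ff$ is a back-and-forth system, and its members are elementary maps of ${}^*\Rr$. All points of $E$ are definable in $\Ee$ without parameters. Hence, by repeated use of (a), two finite tuples with the same type in ${}^*\Ee$ have the same type over $\R$ in ${}^*\Rr$. So $c$ is the only realization of its type over $\bar u$ in ${}^*\Ee$, and saturation gives the conclusion.
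\end{proof}

For infinite $c\in{}^*E$, the \emph{galaxy} of $c$ is the convex set of those $e\in{}^*E$ that are separated from $c$ by only finitely many points of ${}^*Q$. It is a union of blocks. Its points in ${}^*Q$ form an increasing sequence $(q_j)_{j\in\Z}$, and it is the ordered sum of the intervals $I_j:=[q_j,q_{j+1})$ of ${}^*E$.

\begin{lem}\label{blocks}
Let $\bar u\in{}^*Q^a\times{}^*E^b$. The infinite elements definable in ${}^*\Ee$ over $\bar u$ lie in at most $a+b$ blocks if $k=0$, and in at most $(a+b)(k+1)+b$ blocks if $k\geq1$.
\end{lem}
\begin{proof}
Let $c$ be such an element. If a block is contained in ${}^*Q$ or disjoint from it, shifting that block by one place and fixing everything else is an automorphism of ${}^*\Ee$. So if the block of $c$ is of this kind, it contains an entry of $\bar u$. This settles the case $k=0$. For $k\geq1$, it shows that at most $b$ of the blocks in question miss ${}^*Q$.

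By (G2) and transfer, at most $k$ of the intervals $I_j$ of a galaxy are infinite. So at most $k+1$ of its blocks meet ${}^*Q$. It remains to show that, if the block of $c$ meets ${}^*Q$, then the galaxy $G$ of $c$ contains an entry of $\bar u$.

Suppose not. The points of a block are interdefinable, so we may assume $c=q_0$. Let $c$ be defined by a formula of quantifier rank $\ell$. Put $m:=2^\ell+1$ and $T:=k2^m$. By (G1) and transfer, for each $j$ the intervals $I_j$ and $I_{j+T}$ either have the same finite size or both have at least $m$ points. Each consists of one point of ${}^*Q$ followed by a possibly empty discrete order with endpoints, disjoint from ${}^*Q$. Two discrete orders with endpoints and at least $2^\ell$ points are equivalent in the Ehrenfeucht--Fra\"iss\'e game of length $\ell$ (see \cite[Ch.~6]{r}). Hence so are $I_j$ and $I_{j+T}$. Combining these strategies with the identity outside $G$, we find that $(\bar u,q_0)$ and $(\bar u,q_T)$ satisfy the same formulas of rank $\ell$. This contradicts the choice of $\ell$.
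\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
Let $f_0,\ldots,f_{s-1}$ be a scale on $X:=\widehat Q^a\times\widehat E^b$. By saturation there is $x\in{}^*X$ such that the elements $1/f_i(x)$ are infinite and have different levels. Let $\bar u$ consist of the inverses of the coordinates of $x$, with $e_0$ in place of the inverse of a zero coordinate. The largest element of ${}^*E$ below $1/f_i(x)$ is definable over $\R\cup\bar u$, and these $s$ elements lie in different blocks. Lemmas \ref{induced} and \ref{blocks} give the upper bound.

The set $X^{(j)}$ consists of the points with at least $j$ zero coordinates, so $\cb_0(X)=a+b$. For $k=0$ the lower bound thus follows from Theorem \ref{local}(iii),(iv).

Let $k\geq1$. For $0\leq j\leq k$ define $w_j\in\D(\widehat E)$ by
$$
w_j(0):=0,\qquad w_j(1/e_n):=1/e_{n_{i+j}}\quad\text{for }n_i\leq n<n_{i+1}.
$$
If $i=k(2^m-1)$, then $g_i=\cdots=g_{i+k-1}=m+1$. Evaluating at $1/e_{n_i}$ for large $m$ shows that $(w_0,\ldots,w_k)$ is a scale on $\widehat Q$. Evaluating at $1/e_n$ with $n=n_i+\lfloor m/2\rfloor$ shows that $(w_0,{\rm id},w_1,\ldots,w_k)$ is a scale on $\widehat E$. Scales on the factors of a product concatenate to a scale on the product, since the coordinates can be chosen one after another. We obtain a scale of length $a(k+1)+b(k+2)$ on $X$.
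\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
Let $X$ be definable and homeomorphic to $K$. If (O) and (P) hold, then $X$ is definable in the o-minimal structure $\Rr^\circ$. By the triangulation theorem \cite[Ch.~8]{d3} it is homeomorphic to a polyhedron of dimension $\dim X=\dim\D(X)$, and in particular $\cb(K)=\infty$. In the other three cases, Theorem \ref{local} shows that $\dim\D(X)$ equals $\cb(K)$ or is at least $2\cb(K)$. So $\Delta(K)$ is contained in the stated set.

The value $\infty$ always occurs: declare all sets definable, and apply Example \ref{flat} with $\theta(t)=\exp(-1/t)$. A $d$-dimensional polyhedron has the value $d$ in the semialgebraic structure.

Finally, let $r:=\cb(K)$ be finite. Then $r\geq1$, the set $K$ is countable, and $K^{(r)}$ has a finite number $\ell$ of points. By the Mazurkiewicz--Sierpi\'nski theorem \cite{ms}, the pair $(r,\ell)$ determines $K$ up to homeomorphism. So whenever $a+b=r$, the set $K$ is homeomorphic to a union of $\ell$ disjoint translates of $\widehat Q^a\times\widehat E^b$. The ring of this union is $\D(\widehat Q^a\times\widehat E^b)^\ell$, whose dimension is given by Proposition \ref{exact}. Taking $k=0$, we get the value $r$. Every integer $s\geq2r$ can be written as $s=r(k+1)+b$ with $k\geq1$ and $0\leq b<r$, and is obtained with $a:=r-b$.
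\end{proof}

\begin{remark}
(i) In $\Rr_0$ we have $\dim\D(\widehat E)=1$, so $\Rr_0$ satisfies (P) by Theorem \ref{local}(iv). It is d-minimal \cite{mty}, and Theorem \ref{ordinal} gives $\Kdim\D(\R^n)=\omega\cdot n$.

(ii) Local closedness is needed for the equality in Theorem \ref{local}(iii). In $\Rr_0$ consider
$$
M:=\{0\}\cup\{(x,z,yz):\ x,y,z\in\widehat E,\ 0<z<y<x\}.
$$
Its closure adds only the points $(x,0,0)$, so $\cb_0(\cl(M))=2$. However, the functions $x,y,z$, extended by $0$ at the origin, are continuous on $M$ and form a scale at $0$. Hence $\hgt(\gtm_0^\diamond)\geq3$.
\end{remark}

\end{document}
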